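\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\let\sm=\smallsetminus
\newcommand{\dom}{\textnormal{dom}}

\begin{document}

\title[Combined end degrees in digraphs]{A short proof for the combined end degree of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs, digraphs, ends, end degrees, exhausting sequences}
\subjclass[2020]{05C63, 05C20}

\begin{abstract}
Hamann and Heuer characterised the combined in-degree of an end of a digraph by the sizes of the sets in sequences that exhaust the end.
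We give a short and self-contained proof of their theorem.
In one direction, the required separator is what remains of a single term of the sequence after deleting a largest family of disjoint rays in the end.
In the other, the whole sequence is read off from one auxiliary digraph.
The only theorem we quote is K\H{o}nig's infinity lemma.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The ends of a graph describe the ways in which it extends to infinity: two one-way infinite paths belong to the same \emph{end} if no finite vertex set separates them.
The \emph{degree} of an end, whose study goes back to Halin~\cite{Halin}, counts how many disjoint such paths it holds.
Adding the number of vertices that dominate the end gives its \emph{combined degree}.
Gollin and Heuer~\cite{GH} showed that this number is determined by the sizes of the separators in sequences that converge to the end.

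\medskip

For digraphs, Zuther~\cite{Zuther} introduced a notion of ends under which distinct ends may be comparable: infinitely many disjoint directed paths can lead from one end to another without the converse being true.
Hamann and Heuer~\cite{HH} defined a \emph{combined in-degree} $\Delta^-(\omega)$ for such an end~$\omega$, which accounts for the ends below~$\omega$ as well as for the dominating vertices.
They also introduced \emph{$\omega$-exhausting sequences} and proved the following duality.
(All terms are defined in the sections below.)

\begin{thm}[{\cite[Theorems 1.1 and 5.5]{HH}}]\label{thm:main}
If an end $\omega$ of a digraph contains a ray, then $\Delta^-(\omega)$ and
\[
K(\omega):=\inf\Bigl\{\liminf_{i\to\infty}|U_i|\Bigm|(U_i)_{i\in\mathbb N}\text{ is $\omega$-exhausting}\Bigr\}
\]
are equal as elements of $\mathbb N\cup\{\infty\}$.
\end{thm}

In~\cite{HH} the end is also assumed to contain at most countably many disjoint rays, which ensures that an exhausting sequence exists.
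With the convention $\inf\varnothing=\infty$ we shall not need this assumption.

The original proof passes through a third parameter, a minimum over partitions of the set of ends below~$\omega$.
It uses Menger's theorem and compactness to build a sequence for each of several ends, and then adjusts these sequences to one another along a linear extension of the order of the ends.
More recently, Reich~\cite{Reich} proved a Menger theorem for ends of digraphs and applied it to describe the combined in-degree by disjoint paths and rays.
His Lemma~4.1, which treats a finite set of starting vertices, is another source of small separators.
It is proved with forests of alternating trails in digraphs with finite out-degrees, followed by two reductions to that case.

Our proof works with one fixed largest family of disjoint rays in~$\omega$, with vertex set~$W$, say.
It needs no third parameter, no induction over ends and no form of Menger's theorem.
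For $\Delta^-(\omega)\leq K(\omega)$ we show that one of the sets $U_i\sm W$ already is a separator of the required kind.
For $K(\omega)\leq\Delta^-(\omega)$ we obtain all terms of the sequence at once from reachability in an auxiliary digraph.

Several ingredients are borrowed.
The auxiliary digraph encodes the alternating paths of Gr\"unwald (Gallai)~\cite{Gallai}, which were adapted to rays in ends of digraphs by Reich~\cite[Section~3]{Reich}.
Describing disjoint paths by an injective successor map is the correspondence between linkages and matchings of Ingleton and Piff~\cite{IP}.
The arborescence in Claim~\ref{clm:finite} is used as in the proof of the star-comb lemma~\cite[Lemma~8.2.2]{Diestel}.
Finally, two ideas come from~\cite[Lemmas 5.3 and~5.4]{HH}: to build an exhausting sequence from a fixed separator and a moving part, and to single out the vertices that lie in almost all terms of a given sequence.

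Section~\ref{sec:prelims} fixes the notation.
In Section~\ref{sec:dom} we recall the combined in-degree and restate the separation condition in its definition.
The two inequalities of Theorem~\ref{thm:main} are proved in Section~\ref{sec:sequences}.

\section{Preliminaries}
\label{sec:prelims}

Undefined terms are as in~\cite{Diestel}, and \emph{almost all} means all but finitely many.
A \emph{dipath} is a finite directed path, possibly a single vertex.
A \emph{ray} is a one-way infinite path directed away from its first vertex, and reversing all its edges gives an \emph{anti-ray}.
The subrays of a ray and the sub-anti-rays of an anti-ray are their \emph{tails}.
We write $Rx$, $xR$ and $xRy$ for the parts of a ray $R$ up to~$x$, from~$x$ on, and from $x$ to~$y$.
If a dipath $P$ ends on a ray~$Q$, then $P\cup Q$ contains a ray that starts at the first vertex of~$P$ and shares a tail with~$Q$; we use this freely.

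An \emph{out-arborescence} is a rooted tree with all edges directed away from the root.
K\H{o}nig's infinity lemma~\cite[Lemma~8.1.2]{Diestel} implies that every infinite out-arborescence with finite out-degrees contains a ray.

For rays or anti-rays $Q$ and $R$ in a digraph, $Q\leq R$ means that there are infinitely many disjoint dipaths from $Q$ to~$R$.
Equivalently, no finite vertex set meets all dipaths from $Q$ to~$R$.
This relation is a preorder and is unaffected by passing to tails.
Its equivalence classes are the \emph{ends} of the digraph, and it induces a partial order on them.

From now on we fix a digraph $D$ and an end $\omega$ of~$D$ that contains a ray.
The rays in~$\omega$ are called \emph{$\omega$-rays}.
The \emph{in-degree} $d:=d^-(\omega)\in\mathbb N\cup\{\infty\}$ is the supremum of the sizes of finite families of disjoint $\omega$-rays.
Let $\omega^-$ be the set of ends $\eta<\omega$ that contain a ray, and call the rays in these ends \emph{lower rays}.

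We say that a vertex $v$ \emph{escapes} a finite set $X\subseteq V(D)$ if some $\omega$-ray in $D-X$ starts at~$v$.
Since every $\omega$-ray has a tail in $D-X$, almost all its vertices escape~$X$.
We note three further properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $D-X$ contains a dipath from $v$ to a vertex escaping~$X$, then $v$ escapes~$X$.
\item\label{E2} If $v$ escapes $X$ and $R$ is an $\omega$-ray, then $D-X$ contains a dipath from $v$ to~$R$.
\item\label{E3} Every vertex $v$ of a lower ray $Q\subseteq D-X$ escapes~$X$.
\end{enumerate}
Here \ref{E1} is clear, and \ref{E2} holds because the $\omega$-ray starting at~$v$ is equivalent to~$R$.
For \ref{E3}, take an $\omega$-ray $R\subseteq D-X$ and apply \ref{E1} to $vQ\leq R$.

\section{Dominating vertices and separators}
\label{sec:dom}

An \emph{infinite $v$--$R$ fan} consists of infinitely many dipaths from a vertex $v$ to a ray~$R$ that have no inner vertex on~$R$ and pairwise share only~$v$.
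Following~\cite{HH}, we say that $v$ \emph{dominates}~$\omega$ if every $\omega$-ray $R$ admits both an infinite $v$--$R$ fan and a dipath from $R$ to~$v$.
These vertices form the set $\dom(\omega)$.

A set $S\subseteq V(D)$ \emph{separates $\omega^-\cup\dom(\omega)$ from~$\omega$} if every ray or anti-ray in~$\omega$ has a tail such that $S$ meets all lower rays starting on this tail and all dipaths from this tail to $\dom(\omega)$.
For short, we call such a set a \emph{separator}.
The \emph{combined in-degree} of~$\omega$ is
\[
\Delta^-(\omega):=d+\inf\{|S|\mid S\text{ is a separator}\}\in\mathbb N\cup\{\infty\}.
\]

Call $v$ a \emph{hub} if it escapes every finite set that does not contain~$v$.
If there is an infinite fan from $v$ to an $\omega$-ray, then $v$ is a hub by~\ref{E1}.
Conversely, for a hub $v$ and an $\omega$-ray~$R$, we find the dipaths of an infinite $v$--$R$ fan one by one, applying \ref{E2} to a tail of~$R$ that avoids~$v$.
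So \emph{the vertices dominating $\omega$ are the hubs that can be reached from every $\omega$-ray}.
Not every hub dominates: consider a ray with additional edges from its first vertex to all others.
The next lemma lets us ignore the difference.

\begin{lemma}\label{lem:hubs}
If $d$ is finite, then every $\omega$-ray $R$ has a tail such that all hubs reachable from this tail dominate~$\omega$.
\end{lemma}

\begin{proof}
Suppose first that no finite set meets all dipaths from $R$ to hubs.
In particular, there are infinitely many hubs.
Let $P$ be a dipath ending in a hub~$c$, and let $X\supseteq V(P)$ be finite.
Choose a tail $R'$ of~$R$ that avoids~$X$.
By~\ref{E2} there is a dipath $P'$ from $c$ to~$R'$ that meets $X$ only in~$c$ and $R'$ only in its last vertex~$r$.
By our supposition there is a dipath $P''$ from $R$ to a hub that avoids $X$, $P'$ and~$Rr$, and we may assume that it meets $R$ only in its first vertex~$r'$.
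Appending $P'$, $rRr'$ and $P''$ to~$P$ gives a dipath that again ends in a hub, and whose new vertices avoid $X$ and include a vertex of~$R$.
Now start with $d+1$ hubs, viewed as dipaths, and extend them in turn in this way, always taking for $X$ the set of all vertices used so far.
In the limit we get $d+1$ disjoint rays that each meet $R$ infinitely often and thus lie in~$\omega$, which is impossible.

Hence some finite set $Y$ meets all dipaths from $R$ to hubs.
Choose a tail of~$R$ so late that each vertex of~$Y$ reachable from it is reachable from all tails of~$R$.
Any hub reachable from this tail is reached via~$Y$.
So it is reachable from every vertex of~$R$, and therefore from every $\omega$-ray.
\end{proof}

If $d$ is finite, we call the vertex set $W$ of $d$ disjoint $\omega$-rays $R_1,\ldots,R_d$ a \emph{frame}.
Then
\begin{equation}\label{eq:frame}
\text{a ray lies in $\omega$ if and only if it meets $W$ infinitely often.}
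\end{equation}
Indeed, a ray that meets $W$ infinitely often is equivalent to some~$R_j$, and any other ray has a tail disjoint from all~$R_j$.
For a finite set $S$ disjoint from~$W$, let $H(W,S)$ be the subdigraph induced by the vertices that are reachable from~$W$ in $D-S$.
Every dipath or ray in $D-S$ that starts in $H(W,S)$ stays there.

\begin{lemma}\label{lem:separator}
Let $d$ be finite and let $S\subseteq V(D)$ be finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:sep1} If $W$ is a frame avoiding $S$ and $H(W,S)$ contains neither a vertex of $\dom(\omega)$ nor a lower ray, then $S$ is a separator.
\item\label{itm:sep2} If $S$ is a separator, then there is a frame $W$ avoiding $S$ such that $H(W,S)$ contains neither a hub nor a lower ray.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{itm:sep1}, let $R\in\omega$ be a ray or an anti-ray, and let $R'$ be a tail of~$R$ that avoids~$S$.
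In $D-S$ there is a dipath from $W$ to every tail of~$R'$.
So $H(W,S)$ contains a tail of~$R'$ if $R$ is a ray, and all of~$R'$ if $R$ is an anti-ray.
This tail is as the definition of a separator demands.

For \ref{itm:sep2}, take $d$ disjoint $\omega$-rays.
Replace each by a tail that avoids~$S$ and is late enough both for the definition of a separator and for Lemma~\ref{lem:hubs}.
These tails form the desired frame.
\end{proof}

\section{End-exhausting sequences}
\label{sec:sequences}

A sequence $(U_i)_{i\in\mathbb N}$ of finite subsets of $V(D)$ is \emph{$\omega$-exhausting} if each $\omega$-ray meets some~$U_i$, and each $\omega$-ray that meets $U_i$ also meets~$U_{i+1}$.
This property passes to infinite subsequences.
We first turn such a sequence into a separator.

\begin{lemma}\label{lem:lower}
We have $\Delta^-(\omega)\leq K(\omega)$.
\end{lemma}

\begin{proof}
We may assume that $k:=K(\omega)$ is finite.
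Passing to a subsequence, we find an $\omega$-exhausting sequence $(U_i)_{i\in\mathbb N}$ with $|U_i|=k$ for all~$i$.
Let $S_0$ be a largest set that is contained in infinitely many~$U_i$, and keep only these terms.
Then every vertex outside $S_0$ lies in only finitely many~$U_i$.

Every $\omega$-ray meets almost all~$U_i$, so $d\leq k$.
Let $R_1,\ldots,R_d$ be disjoint $\omega$-rays that avoid~$S_0$.
After discarding finitely many terms and passing to tails, we may assume that they all start in~$U_1$, and hence meet every~$U_i$.
Let $W$ be their frame and put $S_i:=U_i\sm W$ for $i\geq1$.
Then $S_0\subseteq S_i$ and $|S_i|\leq k-d$, so it suffices to show that some $S_i$ is a separator.
Let $H:=H(W,S_0)$, and note that $H(W,S_i)\subseteq H$.

\begin{claim}\label{clm:escape}
Every vertex $v$ of~$H$ escapes only finitely many~$U_i$.
\end{claim}

\begin{claimproof}
There is a dipath from $U_1$ to~$v$ in $D-S_0$, and it avoids almost all~$U_i$.
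If $v$ escaped one of these~$U_i$, then by~\ref{E1} some $\omega$-ray would start in~$U_1$ and avoid~$U_i$.
\end{claimproof}

A hub outside $S_0$ escapes almost all~$U_i$, so $H$ contains no hub and hence no vertex of $\dom(\omega)$.
Moreover, by \ref{E3} and Claim~\ref{clm:escape}, every lower ray in~$H$ meets almost all~$U_i$.
Thus $H$ does not contain $k+1$ disjoint lower rays.

Suppose that no $S_i$ is a separator.
By Lemma~\ref{lem:separator}\,\ref{itm:sep1} there is, for every $i\geq 1$, a lower ray $Q_i\subseteq H-S_i$ that starts in~$W$.
By~\eqref{eq:frame} we may assume that only its first vertex lies in~$W$.
Then no other vertex of~$Q_i$ lies in~$U_i$, so by~\ref{E3} every vertex of~$Q_i$ lies in~$U_i$ or escapes~$U_i$.
By Claim~\ref{clm:escape}, each vertex therefore lies on only finitely many~$Q_i$.

If some $Q_m$ met infinitely many~$Q_i$, these would provide dipaths from $W$ to~$Q_m$ avoiding any given finite set.
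This would give $R_j\leq Q_m$ for some~$j$, although $Q_m$ is a lower ray.
So each $Q_m$ meets only finitely many~$Q_i$, and we can pick $k+1$ disjoint ones, a contradiction.
\end{proof}

Next we turn a separator into an exhausting sequence.

\begin{lemma}\label{lem:upper}
We have $K(\omega)\leq\Delta^-(\omega)$.
\end{lemma}

\begin{proof}
We may assume that $d$ is finite and that there is a finite separator~$S$.
We shall find an $\omega$-exhausting sequence all of whose terms have size $|S|+d$.
By Lemma~\ref{lem:separator}\,\ref{itm:sep2} there is a frame~$W$, with rays $R_1,\ldots,R_d$, such that $H:=H(W,S)$ contains neither a hub nor a lower ray.

Let $f\colon V(H)\to V(H)$ send each vertex of each $R_j$ to its successor on~$R_j$ and fix all other vertices.
This map is injective, and its image misses exactly $d$ vertices.
Define a digraph $H'$ on $V(H)$ whose edges are the pairs
\begin{equation}\label{eq:aux}
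(f(u),v)\qquad\text{such that $v=u$ or $uv\in E(H)$.}
\end{equation}
Thus $H'$ contains the reverse of every~$R_j$.
Apart from loops, which play no role, each vertex outside $W$ has the same out-neighbours in $H'$ as in~$H$.

\begin{claim}\label{clm:finite}
From any vertex~$a$, only finitely many vertices of~$W$ are reachable in~$H'$.
\end{claim}

\begin{claimproof}
Suppose not.
Take an out-arborescence in~$H'$ with root $a$ that contains all vertices reachable from~$a$, and let $T$ be the union of its dipaths from $a$ to~$W$.
Then $T$ is an infinite out-arborescence.
For $t\in V(T)$, let $P_t$ be a shortest dipath in~$T$ from $t$ to~$W$.
Only its last vertex lies in~$W$, so $P_t$ is also a dipath in~$H$.
Each vertex lies on only finitely many~$P_t$, since it has only finitely many ancestors in~$T$.
Given a finite set~$X$, almost all $P_t$ therefore avoid $X$ and end in a vertex of~$W$ that escapes~$X$.
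By~\ref{E1},
\begin{equation}\label{eq:almost}
\text{for every finite $X$, almost all vertices of $V(T)\cup W$ escape $X$.}
\end{equation}

If a vertex had infinite out-degree in~$T$, then by~\eqref{eq:aux} it would have the form $f(u)$ for a vertex $u$ with infinitely many $H$-out-neighbours in $V(T)$.
By \eqref{eq:almost} and~\ref{E1}, this $u$ would be a hub in~$H$.
So all out-degrees in~$T$ are finite, and $T$ contains a ray $t_0t_1\ldots$ by K\H{o}nig's lemma.

Let $\sigma\colon V(H)\to V(H)$ send each $t_i$ to~$t_{i+1}$ and fix all other vertices, and put $g:=\sigma\circ f$.
As $\sigma$ is injective and its image misses only~$t_0$, the map $g$ is injective and its image misses exactly $d+1$ vertices.
For every~$u$, the vertex $g(u)$ is $u$ itself or an out-neighbour of~$u$ in~$H$.
This follows from~\eqref{eq:aux} and the injectivity of~$f$ if $f(u)$ is some~$t_i$, and from $g(u)=f(u)$ otherwise.

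Consider the $d+1$ sequences $v,g(v),g^2(v),\ldots$ with $v$ not in the image of~$g$.
By injectivity they are disjoint and repeat no vertex, so they are $d+1$ disjoint rays in~$H$.
All their vertices lie in $V(T)\cup W$, because $g$ fixes every other vertex.
By \eqref{eq:almost} and~\ref{E2}, each of these rays $Q$ satisfies $Q\leq R_1$.
Since $H$ contains no lower ray, they all lie in~$\omega$, contrary to the definition of~$d$.
\end{claimproof}

Let $N_i$ be the set of vertices reachable in~$H'$ from the set of the $i$-th vertices of $R_1,\ldots,R_d$.
Since $H'$ contains the reverse of every~$R_j$, we have $N_i\subseteq N_{i+1}$, and $N_i$ meets each $R_j$ in a non-empty initial segment.
These $d$ segments are finite by Claim~\ref{clm:finite}; let $Z_i$ be the set of their last vertices.
If $u\in N_i\sm Z_i$, then $f(u)\in N_i$, so by~\eqref{eq:aux} all out-neighbours of~$u$ in~$H$ lie in~$N_i$.

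An $\omega$-ray that avoids $S$ and meets $N_i$ runs in~$H$ from there on.
It has to leave~$N_i$ by~\eqref{eq:frame}, and so it meets~$Z_i$.
Now every $\omega$-ray meets $W\subseteq\bigcup_i N_i$, and $Z_i\subseteq N_{i+1}$ for all~$i$.
Hence $(S\cup Z_i)_{i\in\mathbb N}$ is $\omega$-exhausting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
\end{proof}

Reversing all edges of~$D$ yields the corresponding theorem for anti-rays and the combined out-degree.

\end{document}
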